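# Optimal Orders under Invariable Bayesian Safety: An Exact Condition and PSPACE-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahar, Ben-Porat, Leyton-Brown and Tennenholtz study Bayesian bandits in which the expected reward of every round must stay above a threshold. They prove that a priority order explores optimally when the a priori inferior arms are ordered by first-order stochastic dominance, and conjecture that an index-like policy is optimal in general. We replace their assumption by a necessary and sufficient condition, and give a polynomial-time policy that is optimal whenever the condition holds. We then answer the conjecture in the negative. The natural index fails on four arms, and optimal planning is PSPACE-complete. It is PSPACE-hard to approximate within an inverse-polynomial error even when the inferior arms are ordered by *second-order* stochastic dominance.

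## 1 Introduction

A system that learns by experimenting on its users may be required to protect each of them. Bahar et al. [1] formalize this as *invariable Bayesian safety*: in every round, the lottery over arms must be at least as good in expectation as a known safe arm, given everything the system has seen. An arm with a negative mean can then be tried only in a lottery with a promising arm. Promising arms may disappoint when they are drawn, so the order of exploration determines what can ever be learned.

The main theorem of [1] solves this planning problem when the arms with negative means are stochastically ordered: they should be explored by decreasing mean. The assumption is restrictive. It fails, for example, for any two Gaussians with different variances. The authors ask whether it can be relaxed, and conjecture that a policy in the spirit of the Gittins index is optimal without it. We determine how far the theorem extends and what happens beyond that point.

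### 1.1 Our Contribution

Our first result (Theorem 1) is a necessary and sufficient condition for a priority order on the inferior arms to be optimal in every state, whatever the superior arms are. One polynomial-time index policy is optimal whenever such an order exists. The condition covers stochastically ordered priors, many Gaussian instances with unequal variances, and instances in which ordering by mean is wrong. The proof rests on a single exchange identity.

Two statements need no assumption on the priors. It is always optimal to use the superior arm with the largest mean (Proposition 1). The index policy always earns a $1-1/\mathrm e$ fraction of the optimum, and this constant is tight for it (Proposition 2).

Our second result (Theorem 2) is that the general problem is PSPACE-complete. Hardness holds with polynomially bounded numbers and an inverse-polynomial gap, and already appears when first-order dominance is weakened to second-order dominance. Unless PSPACE = MA, optimal policies do not even have polynomial-size circuits. This excludes index tables obtained by unlimited preprocessing as well.

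### 1.2 Related Work

The planning problem originates in *Fiduciary Bandits* [2], which solves it in time exponential in the number of arms. The closest results are those of [1] and its 2025 successor [3], both of which assume first-order dominance. We use their decision process and their reduction to two-arm portfolios. Our index is a variant of one proposed in the appendix of [1].

Two-arm portfolios behave like fights in the gladiator game of Kaminsky, Luks and Nelson [4], whose exponential lifetimes we use for Proposition 2. In that representation, exploration resembles scheduling exponential jobs before a random deadline, where priority rules are classical for additive objectives [5]. Our objective is submodular, and the bound $1-1/\mathrm e$ adapts the greedy analysis of [6].

Stochastic satisfiability [7] is a standard source of hardness for adaptive optimization, for example in online matching [8]. We use the gap version given by IP = PSPACE [9]. In our setting the planner may take the arms in any order, and its only useful observation is how much budget remains. We handle this with the quadratic scoring rule [10]. The step from an inverse-polynomial gap to the MA consequence is standard; see, e.g., [11].

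## 2 Problem Statement

There is a set $A$ of $K$ arms with independent integrable rewards $X_a$, each drawn once, and means $\mu_a\ne0$. The safe arm pays $0$. An arm is *above* if $\mu_a>0$ and *below* otherwise. Let $B$ be the set of below arms, and put
$$\lambda_a=\frac1{|\mu_a|},\qquad q_a=\Pr(X_a\le0),\qquad q(S)=\prod_{a\in S}q_a,\qquad M_S=\max\Big(0,\max_{a\in S}X_a\Big).$$
We write $S-a$ and $S+a$ for deleting and adding an element.

**The decision process.** Once a positive reward is seen, all arms can be explored safely. This leads to the Goal Markov Decision Process (GMDP) of [1].

- A state $s\subseteq A$ is the set of unexplored arms. The initial state is $A$.
- An action, or *portfolio*, is a distribution $p$ on $s$ with $\sum_a p(a)\mu_a\ge0$. The next state is $s-a$ with probability $p(a)$.
- The terminal states are the sets $U\subseteq B$. They pay
$$R(U)=\mathbb E[M_A;\ X_a>0\text{ for some }a\notin U]=\mathbb EM_A-q(A\setminus U)\,\mathbb EM_U.\tag{1}$$

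Let $W(\pi,s)$ be the value of policy $\pi$ and $W^*(s)$ the optimal value. By [1, Observations 2 and 3], $W^*(A)$ is the best long-run average reward of a safe bandit algorithm, and every policy $\pi$ yields a safe algorithm with long-run average $W(\pi,A)$. We therefore work with the GMDP.

For an above arm $a$ and a below arm $b$, the portfolio $p_{a,b}$ draws them with probabilities proportional to $\lambda_a$ and $\lambda_b$. Its mean is zero. A policy is *$\mathcal P$-valid* if it uses such portfolios whenever both kinds of arm remain. It *follows* an order of $B$ if $b$ is always the earliest unexplored below arm. The choice of $a$ is unrestricted.

For $b\in U\subseteq B$ and $S\subseteq B$, define the *index* and the *gain* by
$$f_b(U)=\lambda_b\,\mathbb E[M_U;\ X_b>0],\qquad u(S)=\mathbb E[M_B;\ X_b>0\text{ for some }b\in S].$$
Independence gives
$$R(B\setminus S)=R(B)+q(A\setminus B)\,u(S),\qquad \lambda_b\big(u(S+b)-u(S)\big)=q(S)f_b(B\setminus S)\quad(b\notin S).\tag{2}$$
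Note that $q(S)>0$ for $S\subseteq B$.

**Example 1.** The only above arm $c$ pays $3$ or $-1$ with equal probability. There are three below arms of mean $-1$. Arm $a$ pays $1$ or $-3$ with equal probability. Arms $b,b'$ pay $8$ with probability $1/4$ and $-4$ otherwise. Then
$$u(\{a\})=\tfrac{65}{32},\quad u(\{b\})=\tfrac{64}{32},\quad u(\{a,b\})=\tfrac{97}{32},\quad u(\{b,b'\})=\tfrac{112}{32},$$
so $a$ has the highest index. Let $\theta=\mu_c/(1+\mu_c)=1/2$. Exactly $k\le2$ below arms are explored with probability $\theta^k(1-\theta)$. The order $(b,b',a)$ therefore beats every policy that begins with $p_{c,a}$ by at least
$$q_c\,\theta(1-\theta)(15\theta-1)/32>0.$$
If $\mu_c$ is lowered until $\theta<1/15$, starting with $a$ becomes strictly better. Hence no rule that looks only at the below arms is always optimal.

The appendix of [1] supports the conjecture with a proposition asserting that, with one above arm, sorting by initial index is optimal. Example 1 contradicts it. The index there includes $c$ in the maximum, which raises the index of $a$ and leaves that of $b$ unchanged. Our proofs do not use that proposition.

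**Stochastic dominance.** We write $X\succeq_1Y$ if $\Pr(X>y)\ge\Pr(Y>y)$ for all $y$, and $X\succeq_2Y$ if $\mathbb E(y-X)^+\le\mathbb E(y-Y)^+$ for all $y$. The assumption of [1] is that $\succeq_1$ totally orders the below arms.

## 3 Our Approach: Leaders and an Exchange Identity

### 3.1 An Index Policy

The index of an arm changes as other arms are explored. The relevant property is that an arm stays on top through all such changes.

**Definition 1.** An arm $a\in U$ *leads* $U\subseteq B$ if $f_a(V)\ge f_b(V)$ whenever $a,b\in V\subseteq U$. An order $b_1,\dots,b_n$ of $B$ is *consistent* if each $b_k$ leads $\{b_k,\dots,b_n\}$.

> **Policy 1 (IDX).** In a non-terminal state $s$, let $U=s\cap B$.
>
> 1. Let $a$ be an above arm of $s$ with the largest mean. If $U=\emptyset$, play $a$.
> 2. Otherwise, take as candidates the arms $b\in U$ that maximize $f_b(U)$.
> 3. While two candidates $b,b'$ remain, average $f_b(V)-f_{b'}(V)$ over all $V$ with $\{b,b'\}\subseteq V\subseteq U$. Discard $b'$ if the average is positive and $b$ if it is negative. If it is zero, discard the one with smaller $|\mu|$.
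> 4. Play $p_{a,b}$, where $b$ is the surviving candidate.

Remaining choices are made by a fixed numbering of the arms. If $F_a$ is the distribution function of $X_a$, then
$$f_b(V)=\lambda_b\int_0^\infty\Big[1-q_b-(F_b(t)-q_b)\prod_{c\in V-b}F_c(t)\Big]dt.$$
The average in Line 3 is obtained by taking $V=U$ and replacing $F_c$ by $(1+F_c)/2$ for $c\ne b,b'$. Thus IDX runs in polynomial time on finitely supported rational priors.

### 3.2 Optimal Orders

**Theorem 1.** *Fix the priors of the below arms. For an order of $B$, the following are equivalent.*

1. *The order is consistent.*
2. *For every collection of above arms, every policy that follows the order is optimal in every state.*
3. *For every instance with one above arm, the policy that follows the order is optimal in every state.*

*If a consistent order exists, IDX is optimal in every state.*

**Proof overview.** The Bellman equation splits into separate maximizations over above arms and below arms. An exchange identity relates the advantage of one arm over another to quantities in smaller states. Three inductions on this identity show that the largest above arm is always a best choice, that a leader is a best choice, and that under consistency all above arms are equally good. Necessity follows by letting the mean of the above arm tend to zero. The proof is in Appendix A.

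**Corollary 1.** *An order $1,\dots,n$ of $B$ is consistent in each of the following cases.*

- *(a) $|\mu_1|\le\dots\le|\mu_n|$ and $X_1^+/|\mu_1|\succeq_1\dots\succeq_1X_n^+/|\mu_n|$.*
- *(b) $X_j=\mu_j+\sigma_jZ_j$ with $\sigma_j>0$ and identically distributed $Z_j$, and both $|\mu_j|$ and $|\mu_j|/\sigma_j$ are nondecreasing.*
- *(c) The below arms share a single positive value, their losses are arbitrary, and $\Pr(X_j>0)/|\mu_j|$ is nonincreasing.*

Stochastically ordered arms satisfy (a), so we recover the main theorem of [1]. Case (b) includes Gaussians with equal means and arbitrary variances, as well as arbitrary positive multiples of one prior.

### 3.3 Arbitrary Priors

**Proposition 1.** *Every instance has an optimal $\mathcal P$-valid policy that always uses the remaining above arm with the largest mean.*

Exact dynamic programming therefore needs at most $(K+1)2^{|B|}$ states, however many above arms there are.

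**Proposition 2.** *On every instance, $W(\mathrm{IDX},A)\ge(1-1/\mathrm e)W^*(A)$. No larger constant holds for IDX, even for two-point priors.*

## 4 The Complexity of the General Case

Example 1 leaves room for a more elaborate index that also depends on the above arms. The next theorem addresses all such rules.

**Theorem 2.** *Given finitely supported rational priors and a rational $w$, deciding whether $W^*(A)\ge w$ is PSPACE-complete. For an absolute constant $C$, approximating $W^*(A)$ within a factor $1\pm K^{-C}$ is PSPACE-hard even when:*

- *the above arms are identically distributed with mean $1$;*
- *the below arms all have mean $-1$ and are totally ordered by $\succeq_2$;*
- *rewards are integers of absolute value at most $K^C$, and probabilities have denominators at most $K^C$.*

**Proof overview.** With means $\pm1$, every $p_{a,b}$ is a fair coin that either collects a below arm or destroys an above arm. We design priors under which the loss is, up to a small error, any prescribed quadratic function of the collected set.

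Each below arm then carries a forecast of how many arms will be collected, and is charged for its squared error. This makes the planner record Nature's coin flips in its choices. Forecasts improve with time, so giving different stakes to different arms also forces the order of collection. The recorded flips become the random variables of a stochastic formula. The proof is in Appendices C–E.

**Corollary 2.** *Call a policy near-optimal if its value is at least $(1-K^{-C})W^*(A)$. If a randomized polynomial-time algorithm implements a near-optimal policy on all instances of Theorem 2, then PSPACE = BPP. If each such instance merely has a near-optimal policy computed by a polynomial-size circuit, then PSPACE = MA.*

## 5 Conclusion and Open Problems

A priority order is optimal in all states and for all above arms exactly when it is consistent. Without an assumption on the priors, the choice of above arm remains simple, but planning is PSPACE-complete.

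Our hard instances have polynomially large supports. We do not know the exact complexity for two-point priors, for arbitrary Gaussians, or for priors that form two chains under first-order dominance. Our results concern static rewards and the long-run objective.

## Appendix A. Proof of Theorem 1 and Proposition 1

### A.1 Preliminaries

The extreme safe portfolios are the $p_{a,b}$ and the point masses on above arms. For an above arm $a\in s$ and a below arm $b\in s$,
$$W^*(s-a)\le W^*(s)\qquad\text{and}\qquad W^*(s)\le W^*(s-b).$$
The first inequality holds because playing $a$ alone is safe. The second holds in terminal states by (2), and extends by induction. If an optimal extreme portfolio in $s$ avoids $b$, play it in $s-b$. If it is $p_{a,b}$, then $W^*(s)$ is a proper convex combination of $W^*(s-b)$ and $W^*(s-a)\le W^*(s)$.

Hence $p_{a,b}$ is at least as good as $a$ alone, and $\mathcal P$-valid policies suffice, as observed in [1].

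For $a\in s$, put
$$\partial_a(s)=\lambda_a\big(W^*(s-a)-W^*(s)\big).$$
Call $a$ *best* in $s$ if it maximizes $\partial_a(s)$ among the arms of $s$ on its own side, above or below. For $a,c\in s$ on opposite sides, define the *slack*
$$\omega_{a,c}(s)=-\partial_a(s)-\partial_c(s).$$
Mixing these two arms and continuing optimally yields $W^*(s)-\omega_{a,c}(s)/(\lambda_a+\lambda_c)$. So all slacks are nonnegative, and the smallest is zero. A pair is optimal exactly when its slack vanishes, which happens exactly when both arms are best.

If $s$ has no below arm, all its arms are best. If $s$ is terminal, every arm of maximal index is best, by (2). These are the base cases below.

### A.2 The Exchange Identity

**Lemma 1.** *Let $a,b\in s$ be distinct arms on one side, and let $c\in s$ be on the other. With $D=\partial_a-\partial_b$,*
$$(\lambda_b+\lambda_c)D(s)=\lambda_cD(s-c)+\lambda_a\omega_{b,c}(s-a)-\lambda_b\omega_{a,c}(s-b)+(\lambda_b-\lambda_a)\omega_{b,c}(s).\tag{3}$$

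**Proof.** The quantity
$$\partial_{xy}:=\lambda_x\big(\partial_y(s-x)-\partial_y(s)\big)=\lambda_x\lambda_y\big(W^*(s-x-y)-W^*(s-x)-W^*(s-y)+W^*(s)\big)$$
is symmetric in $x,y$. Therefore
$$\begin{aligned}
\lambda_cD(s-c)&=\lambda_cD(s)+\partial_{ac}-\partial_{bc},\\
\lambda_a\omega_{b,c}(s-a)&=\lambda_a\omega_{b,c}(s)-\partial_{ab}-\partial_{ac},\\
\lambda_b\omega_{a,c}(s-b)&=\lambda_b\omega_{a,c}(s)-\partial_{ab}-\partial_{bc}.
\end{aligned}$$
Substitute these into (3) and use $\omega_{b,c}(s)-\omega_{a,c}(s)=D(s)$. ∎

### A.3 The Inductions

Steps 1–3 use induction on $|s|$. By the base cases, we may assume that $s$ contains arms on both sides.

**Step 1: an above arm $a$ with the largest mean is best.** Let $b$ be another above arm, so $\lambda_b\ge\lambda_a$. Let $c$ be a best below arm in $s-b$. By induction $a$ is best in $s-b$ and in $s-c$. Thus $\omega_{a,c}(s-b)=0$ and $D(s-c)\ge0$, and (3) gives $D(s)\ge0$. This proves Proposition 1.

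**Step 2: a leader $a$ of $s\cap B$ is best.** Suppose $b\ne a$ is a best below arm, and let $c$ be an above arm with the largest mean. By Step 1, $\omega_{b,c}(s)=0$. The arm $a$ still leads in $s-b$ and in $s-c$. Induction and Step 1 give $\omega_{a,c}(s-b)=0$ and $D(s-c)\ge0$. By (3), $D(s)\ge0$, so $a$ is also best.

**Step 3: if a consistent order exists, every above arm $a$ is best.** Suppose $b\ne a$ is a best above arm, and let $c$ be the earliest below arm of $s$. It leads $s\cap B$, so it is best in $s$ and in $s-b$. Hence $\omega_{b,c}(s)=0$. By induction, $\omega_{a,c}(s-b)=0$ and $D(s-c)\ge0$. Again (3) gives $D(s)\ge0$.

Steps 2 and 3 show that statement 1 implies statement 2, which clearly implies statement 3.

**Step 4: necessity.** If the order is not consistent, some $V\subseteq B$ has earliest arm $a$ and another arm $b$ with $f_b(V)>f_a(V)$. Let the single above arm $c$ take values $\pm1$ with mean $\delta$. A portfolio $p_{c,x}$ draws the below arm $x$ with probability at most $\delta\lambda_x$. Thus $W^*(U+c)-R(U)\to0$ for every $U\subseteq B$ as $\delta\to0$. By (2),
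$$\partial_x(V+c)\longrightarrow\tfrac12\,q(B\setminus V)f_x(V)\qquad(x\in V).$$
For small $\delta$, the arm $a$ is not best in $V+c$, and statement 3 fails.

**Step 5: IDX finds a leader whenever $U$ has one.** Every leader is initially a candidate. It suffices to show that if a leader $a$ is discarded in favor of $b$, then $b$ is a leader too.

All the differences $f_a(V)-f_b(V)$ are nonnegative. Since $a$ was discarded, they all vanish, and $\lambda_a\ge\lambda_b$. So $b$ has maximal index in every subset of $U$ containing both $a$ and $b$.

For the remaining subsets, take distinct $a,b,c\in V\subseteq U$ and put $g_x(V)=q(B\setminus V)f_x(V)$. By (2), $g_{xy}:=\lambda_x(g_y(V-x)-g_y(V))$ is symmetric. Since $g_a=g_b$ on both $V$ and $V-c$, we have $g_{ac}=g_{bc}$. Expanding as in Lemma 1 gives
$$\lambda_a(g_b-g_c)(V-a)=\lambda_b(g_a-g_c)(V-b)+(\lambda_a-\lambda_b)(g_a-g_c)(V)\ge0.$$
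Thus $b$ also has maximal index in $V-a$, and it leads $U$.

If a consistent order exists, every nonempty $U$ has a leader. By Steps 1 and 2, IDX then plays an optimal portfolio in every state. ∎

## Appendix B. Proofs of the Remaining Statements from Section 3

**Proof of Corollary 1.** For (a), let $a<b$ belong to $V$ and put $Z=M_{V-a-b}$. Then
$$f_a(V)=\lambda_a\mathbb E[M_V;\ X_a>0,X_b>0]+q_b\,\mathbb E[\max(\lambda_aX_a,\lambda_aZ);\ X_a>0].$$
We have $\lambda_a\ge\lambda_b$ and $\lambda_aX_a^+\succeq_1\lambda_bX_b^+$, and hence $q_b\ge q_a$. The function $\max(x,z)\mathbf 1\{x>0\}$ is nondecreasing in $x,z\ge0$. So each term is at least the corresponding term of $f_b(V)$.

Case (b) reduces to (a), because $\lambda_jX_j^+=(\lambda_j\sigma_jZ_j-1)^+$. In case (c), with positive value $v$, we have $f_j(V)=v\lambda_j\Pr(X_j>0)$ for all $V$. ∎

**Proof of Proposition 2.** Give each arm $a$ an independent exponential lifetime $\tau_a$ of rate $\lambda_a$. To play $p_{a,b}$, let both arms age until one expires, and regard that arm as drawn. By memorylessness this reproduces the GMDP. Condition on the lifetimes of the above arms, and let $\tau$ be their sum.

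Let $S^*$ be the set of below arms explored by an optimal deterministic $\mathcal P$-valid policy. Given all other lifetimes, a below arm $b$ ages for $\min(\tau_b,t_b)$, where $t_b$ is the time it would receive if it never expired. We have $\Pr(\tau_b\le t)=\lambda_b\mathbb E\min(\tau_b,t)$ for every $t$, and the below arms age for at most $\tau$ in total. Hence
$$\mathbb E\sum_{b\in S^*}1/\lambda_b\le\tau.$$

Put $\rho(S)=\max_{b\in B}\lambda_b(u(S+b)-u(S))$. The gain $u$ is a weighted coverage function, so it is monotone and submodular. For every fixed $S$, therefore,
$$\mathbb Eu(S^*)\le u(S)+\tau\rho(S).$$

IDX explores the below arms in a fixed sequence and, by (2), always selects an arm attaining $\rho$. Run this sequence without a deadline. Let $S_t$ be the set expired by time $t$, and let $g(t)=\mathbb Eu(S_t)$. Then $g(0)=0$ and
$$\tau g'(t)=\tau\,\mathbb E\rho(S_t)\ge\mathbb Eu(S^*)-g(t).$$
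Hence $g(\tau)\ge(1-1/\mathrm e)\mathbb Eu(S^*)$. Remove the conditioning and apply (2), with $R(B)\ge0$.

For tightness, fix $n\ge3$. Take $n$ above arms that pay $\delta$ with probability $\delta$ and $0$ otherwise. Take $n$ *lotteries* that pay $1/(n\delta)$ with probability $\delta$, and $2n$ *keys* that pay $\delta$ with probability $1/(n-1)$. Give each lottery and key one negative value, chosen so that its mean is $-\delta^2$.

As $\delta\to0$, we have $R(B)\to0$ and $q(A\setminus B)\to1$. The gain of $x$ keys and $y$ lotteries tends to
$$1-\Big(1-\frac1{n-1}\Big)^x\Big(1-\frac yn\Big).$$
For small $\delta$, IDX therefore takes all keys first. Every portfolio is a fair coin, so the number of explored below arms divided by $n$ tends to $1$ in probability. Letting $\delta\to0$ and then $n\to\infty$, IDX earns $1-1/\mathrm e$, while taking lotteries first earns $1$. ∎

## Appendix C. A Hard Collection Game

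A *collection game* has a set of items, $m$ lives and a cost function $\Phi$. In each round the player names an uncollected item and a fair coin is tossed. On heads she collects the item, and on tails she loses a life. When lives or items run out, she pays $\Phi(S)$ for the collected set $S$.

Call $\Phi$ *quadratic* if it is an integer polynomial of degree at most two in the indicators of the items, plus a function of $|S|$.

We use the following form of IP = PSPACE [9]. A *stochastic formula* is a 3-CNF whose variables are set in order. Each variable is designated either *chosen*, by a player who sees the earlier values, or *random*, set by a fair coin.

**Fact.** *Every language in PSPACE has a polynomial-time reduction to stochastic formulas such that on yes-instances some strategy always satisfies the formula, and on no-instances every strategy succeeds with probability at most $1/2$.*

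To obtain this form, take a public-coin protocol with perfect completeness. The prover's bits are chosen variables and the verifier's coins are random variables. The verifier's final computation is encoded by further chosen variables at the end.

**Lemma 2.** *Every language in PSPACE has a polynomial-time reduction that outputs a rational $c_0$ and a collection game with $m$ lives, $12m^2$ items and a quadratic cost with coefficients $m^{O(1)}$. The optimal expected cost is at most $c_0+0.05$ on yes-instances and at least $c_0+0.35$ on no-instances.*

**Proof.** Let the formula have $v$ variables and $r$ clauses. We may assume that the first variable is chosen. Number the literals of each clause $0,1,2$. Put $m=\max(2(v+r),m_0)$ for a large absolute constant $m_0$, and $L=4m$.

**Step 1: construction.** The items are the triples
$$(k,y,z)\in\{1,\dots,L\}\times\{1,\dots,m\}\times\{0,1,2\}.$$
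The item $(k,y,z)$ is intended to be collected $k$-th, with $y$ lives left. We call $k$ its *layer*. If $k\le v$, it asserts that variable $k$ equals $\min(z,1)$. Two items *conflict* in either of two cases:

- They are $(k-1,y',z')$ and $(k,y,z)$, variable $k$ is random, and $\min(z,1)\ne\mathbf 1\{y<y'\}$.
- One is $(v+j,y,z)$ with $1\le j\le r$, and the other asserts a value that falsifies literal $z$ of clause $j$.

Let $\kappa(S)$ count the conflicting pairs in $S$, and let $d(S)$ count the pairs in a common layer. Put
$$w(S)=\sum_{(k,y,z)\in S}k-\binom{|S|+1}2.$$
If $d(S)=0$, then $w(S)\ge0$, with equality exactly when the layers are $1,\dots,|S|$. Define
$$\Phi(S)=\kappa(S)+3L^4d(S)+(L^2-|S|^2)\,w(S)+\sum_{(k,y,z)\in S}k\,(k+y-|S|)^2.\tag{4}$$
The two cubic terms $\pm|S|^2\sum k$ cancel, so $\Phi$ is quadratic with coefficients $m^{O(1)}$.

**Step 2: truncation.** Continue the coin tosses forever. Let $G_t$ be the number of tails between heads $t-1$ and $t$, and let $\mathcal F_t$ be generated by $G_1,\dots,G_t$. Put $Y_t=(m-G_1-\dots-G_t)^+$. Let $N$ be the number of heads before the $m$-th tail, so that $t\le N$ exactly when $Y_t\ge1$. On that event,
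$$\mathbb E[N\mid\mathcal F_t]=t+Y_t,\qquad\operatorname{Var}(N\mid\mathcal F_t)=2Y_t.\tag{5}$$

It suffices to consider deterministic strategies. The $t$-th collected item $(k_t,y_t,z_t)$ is then $\mathcal F_t$-measurable. Let $S_t$ consist of the first $t$ collected items, and put $\bar N=\min(N,L)$.

Let $\Psi$ be the expression (4) at $S=S_{\bar N}$, with $N$ in place of $|S|$ in the last sum. It equals the true cost when $N\le L$. Both $\Psi$ and the true cost have absolute value at most $m^{O(1)}(1+N^2)$. Since $\mathbb E(4/3)^N=(3/2)^m$, Markov's inequality gives $\Pr(N>4m)\le2^{-m}$. Also $\mathbb EN^4=O(m^4)$. By Cauchy–Schwarz, the expected true cost is within $0.05$ of $\mathbb E\Psi$ for every strategy, once $m_0$ is large.

**Step 3: deviations are penalized.** Call a run *good* if $\kappa(S_{\bar N})=0$ and $(k_t,y_t)=(t,Y_t)$ for all $t\le\bar N$. Put $c_0=\sum_{t=1}^L2t\,\mathbb EY_t$, which is computable in polynomial time. By (5),
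$$\mathbb E\sum_{t\le\bar N}k_t(k_t+y_t-N)^2=c_0+\mathbb E\sum_{t\le\bar N}\big[2(k_t-t)Y_t+k_t(k_t+y_t-t-Y_t)^2\big].$$
Since $k_t-t=w(S_t)-w(S_{t-1})$ and $Y_{N+1}=0$, summation by parts gives
$$\sum_{t\le\bar N}2(k_t-t)Y_t=\sum_{t\le\bar N}2w(S_t)\big(Y_t-Y_{t+1}\mathbf 1\{t<L\}\big).$$
Let $\rho_t=2\,\mathbb E[Y_t-Y_{t+1}\mathbf 1\{t<L\}\mid\mathcal F_t]$. For $t\le\bar N$ we have $1\le\rho_t\le2m$, because $G_{t+1}\ge1$ with probability $1/2$. It follows that $\mathbb E\Psi=c_0+\mathbb EZ$, where
$$Z=\kappa(S_{\bar N})+3L^4d(S_{\bar N})+(L^2-\bar N^2)w(S_{\bar N})+\sum_{t\le\bar N}\big[\rho_tw(S_t)+k_t(k_t+y_t-t-Y_t)^2\big].$$

If $d(S_{\bar N})\ge1$, the bound $w(S_t)\ge-L^2$ gives $Z\ge3L^4-L^4-2mL^3\ge1$. If $d(S_{\bar N})=0$, every term is either zero or at least one, and all terms vanish exactly on good runs. Thus $Z=0$ on good runs and $Z\ge1$ on all others.

**Step 4: yes-instances.** With $t-1<L$ items collected and $y$ lives left, the player names $(t,y,z)$ with the following label:

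- for a random variable, $z=\mathbf 1\{y<y_{t-1}\}$;
- for a chosen variable, the value prescribed by the winning strategy;
- for a clause, the number of a true literal;
- in later layers, $z=0$.

Every run is good, so $\mathbb E\Psi=c_0$.

**Step 5: no-instances.** Given any strategy, define an assignment $\xi$. For a random variable $t$, put $\xi_t=\mathbf 1\{G_t\ge1\}$. For a chosen variable, put $\xi_t=\min(z_t,1)$ if $t\le N$, and $\xi_t=0$ otherwise.

Each $\xi_t$ is $\mathcal F_t$-measurable, and each random $\xi_t$ is uniform given $\mathcal F_{t-1}$. This is a randomized strategy for the formula, so it succeeds with probability at most $1/2$.

On a good run with $N\ge v+r$, the collected items assert exactly $\xi$ and name a true literal in every clause. By Chebyshev's inequality, $\Pr(N<v+r)\le8/m\le0.1$. A run is therefore good with probability at most $0.6$, and $\mathbb E\Psi\ge c_0+0.4$. Step 2 completes the proof. ∎

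## Appendix D. Priors That Realize a Quadratic Cost

**Lemma 3.** *Let $n\ge2$ and $\Lambda\ge1$ be integers, and let $\alpha_j$ and $\alpha_{ij}$ ($i<j$) be integers of absolute value at most $\Lambda$. In time polynomial in $n$ and $\Lambda$, one can construct integer-valued priors $X_1\succeq_2\dots\succeq_2X_n$ of mean $-1$, a number $\varepsilon>0$ and a function $\gamma$ such that $\prod_jq_j\ge1/2$ and, for every $U\subseteq\{1,\dots,n\}$,*
$$\frac{\mathbb EM_U}{q(U)}=\gamma(|U|)+6\varepsilon^2\Big(\sum_{j\in U}\alpha_j+\sum_{\substack{i,j\in U\\ i<j}}\alpha_{ij}+\zeta_U\Big),\qquad|\zeta_U|\le0.01.$$
*The rewards, the denominators of the probabilities and $1/\varepsilon$ are polynomially bounded.*

**Proof.**

**Step 1: construction.** Let $J=3\binom n2$. Partition $\{1,\dots,J\}$ into consecutive triples, one for each pair $i<j$. Define vectors $\eta_1,\dots,\eta_n\in\mathbb Z^J$ as follows. On the triple of $i<j$, put $\eta_i=(1,-2,1)$ and $\eta_j=-\alpha_{ij}(1,-2,1)$, and let the other vectors vanish. Put $H(x)=5\Lambda(J+1-x)$ and $H_0=H(0)$. With sums over $x=1,\dots,J$,
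$$\sum_x\eta_j(x)=\sum_xH(x)\eta_j(x)=0,\qquad\sum_x\eta_i(x)\eta_j(x)=-6\alpha_{ij}.\tag{6}$$
Also $|\eta_j(x)|\le2\Lambda$, and every tail sum of $\eta_j$ has absolute value at most $\Lambda$.

Let $\beta_j=2\Lambda H_0j+6\alpha_j$. These numbers are positive and increasing, since $H_0\ge20\Lambda$. Let $\ell$ be a sufficiently large polynomial in $n,\Lambda$, and put $\varepsilon=\ell^{-2}$. Below, $O(\cdot)$ hides factors that are polynomial in $n,\Lambda$ and independent of $\ell$. Define
$$h_j(t)=\begin{cases}
H_0-2\Lambda j/\ell,&0\le t<\ell,\\
H(x)+\eta_j(x),&\ell+x-1\le t<\ell+x,\quad 1\le x\le J,\\
(2\Lambda j+\varepsilon\beta_j)/\ell,&\ell+J\le t<2\ell+J,\\
0,&t\ge2\ell+J.
\end{cases}$$
We call the first three ranges the left, middle and right blocks. Since $H$ drops by $5\Lambda$ at each step, $h_j$ is nonnegative and nonincreasing for large $\ell$. Define $X_j$ by
$$\Pr(X_j>t)=\varepsilon h_j(t)\quad(t\ge0),\qquad\Pr(X_j=-4)=\frac{1+\mathbb EX_j^+}4,$$
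with the remaining mass at $0$. Here $\mathbb EX_j^+=O(1/\ell)$ and $1-q_j=O(\varepsilon)$. So this is a distribution of mean $-1$, and $\prod_jq_j\ge1/2$.

**Step 2: expansion.** Let $I=\ell H_0+\sum_xH(x)$ and $I'=\ell H_0^2+\sum_xH(x)^2$. By (6), for $i<j$,
$$\int h_j=I+\varepsilon\beta_j,\qquad\int h_ih_j=I'-2\Lambda H_0(i+j)-6\alpha_{ij}+O(1/\ell).$$
With all sums and products over $U$,
$$\mathbb EM_U=\int\Big(1-\prod_j(1-\varepsilon h_j)\Big)=\varepsilon\sum_j\int h_j-\varepsilon^2\sum_{i<j}\int h_ih_j+O(\varepsilon^3\ell),$$
$$\frac1{q(U)}=1+\varepsilon\sum_j\Big(H_0-\frac{2\Lambda j}\ell\Big)+O(\varepsilon^2).$$
Write $k=|U|$ and $\gamma(k)=\varepsilon kI+\varepsilon^2\big(k^2IH_0-\binom k2I'\big)$. Multiply the two expansions, using $I/\ell=H_0+O(1/\ell)$ and $\varepsilon\ell=1/\ell$:
$$\frac{\mathbb EM_U}{q(U)}=\gamma(k)+\varepsilon^2\Big[\sum_j\beta_j-2\Lambda H_0k\sum_jj+2\Lambda H_0(k-1)\sum_jj+6\sum_{i<j}\alpha_{ij}+O(1/\ell)\Big].$$
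The first three terms in brackets sum to $6\sum_j\alpha_j$. A polynomially large $\ell$ gives the required error.

**Step 3: second-order dominance.** For $y\le0$,
$$\mathbb E(y-X_j)^+=(y+4)^+\Pr(X_j=-4),$$
which is nondecreasing in $j$ because $\beta_j$ is. For $y\ge0$,
$$\mathbb E(y-X_j)^+=y+1+\varepsilon\int_y^\infty h_j.$$
It remains to check that $\int_y^\infty(h_{j+1}-h_j)\ge0$. The integrand is positive on the right block, where its integral exceeds $2\Lambda$. If $y$ lies in the middle block, that block contributes at least $-2\Lambda$. If $y$ lies in the left block, the middle block contributes $0$ and the left block at least $-2\Lambda$. ∎

## Appendix E. Proofs of Theorem 2 and Corollary 2

**Membership.** Evaluate the Bellman recursion over $\mathcal P$-valid portfolios depth first. Its depth is at most $K$. Scale the $\lambda_a$ to integers. Let $\Pi$ be the product of $\lambda_a+\lambda_b$ over all above–below pairs, and let $Q$ be a common denominator, of polynomial bit length, for the numbers (1). By induction, $Q\,\Pi^{|s|}W^*(s)$ is an integer. All values thus have polynomial bit length, and the computation uses polynomial space.

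**Hardness.** Take the game of Lemma 2, with item set $B$. In terms of the uncollected set $U$, its cost has the form
$$\Phi(B\setminus U)=\sum_{j\in U}\alpha_j+\sum_{\substack{i,j\in U\\ i<j}}\alpha_{ij}+\phi(|U|),$$
with integer coefficients of size $m^{O(1)}$. Let the below arms be given by Lemma 3. Add $m$ above arms that pay $2m$ with probability $1/(2m)$ and $0$ otherwise. Then $K=12m^2+m$ and $q(A)\ge1/4$.

Every $p_{a,b}$ is a fair coin, so $\mathcal P$-valid policies play the collection game. The size of the final set $S$ is $\min(N,|B|)$, whose law does not depend on the policy. By (1),
$$R(U)=\mathbb EM_A-q(A)\,\frac{\mathbb EM_U}{q(U)}.$$
Lemma 3 therefore gives, for every $\mathcal P$-valid $\pi$,
$$W(\pi,A)=c_1-6\varepsilon^2q(A)\big(\mathbb E_\pi\Phi(S)+\zeta_\pi\big),\qquad|\zeta_\pi|\le0.01,$$
where $c_1$ is independent of $\pi$ and computable in polynomial time. By Lemma 2,
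$$\begin{aligned}
W^*(A)&\ge c_1-6\varepsilon^2q(A)(c_0+0.06)&&\text{on yes-instances},\\
W^*(A)&\le c_1-6\varepsilon^2q(A)(c_0+0.34)&&\text{on no-instances}.
\end{aligned}$$
These thresholds differ by at least $0.4\varepsilon^2=K^{-O(1)}$, while $0\le W^*(A)\le K^{O(1)}$. Theorem 2 follows for a sufficiently large $C$. ∎

**Proof of Corollary 2.** Terminal rewards are polynomially bounded. By Hoeffding's inequality, polynomially many simulations estimate the value of a policy to within a tenth of the gap above, with high probability. For large $C$, a near-optimal policy on a yes-instance falls short of the upper threshold by at most a tenth of the gap. On a no-instance, no safe policy exceeds the lower threshold.

Comparing the estimate with the midpoint decides the language in BPP under the first hypothesis. Under the second, Merlin sends the circuit and Arthur runs the same test, replacing any invalid or unsafe output by a remaining above arm. ∎
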